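\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,enumerate,booktabs,parskip}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\providecommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Unirational Horikawa Surfaces in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Noether line contains unirational surfaces in every positive
characteristic. In each characteristic they realise at least a constant multiple of
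$T/\log\log T$ of the geometric genera up to $T$. Moreover, every geometric genus
$p_g\geq3$ is realised in a positive density of characteristics.
\end{abstract}

\textbf{Keywords:} unirationality, Zariski surface, Horikawa surface

\textbf{MSC(2020):} 14J29, 14M20, 14G17

\section{Introduction}

By Castelnuovo's criterion, a unirational complex surface is rational. In positive
characteristic this fails, as Zariski \cite{Z} discovered, and a unirational surface
may even be of general type. Shioda \cite{Sh74} proved that unirational surfaces are
supersingular, i.e., $\rho=b_2$. He conjectured the converse for simply connected
surfaces \cite{Sh77}. Zou \cite{Zou} has recently confirmed this for K3 surfaces of
Artin invariant at most $9$, but Church \cite{Ch} has shown that the conjecture is
false in general. So one cannot rely on cohomology to decide which invariants occur
for unirational surfaces of general type.

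We study this problem for \emph{Horikawa surfaces}, the minimal surfaces of general
type on the Noether line
$$
K^2\,=\,2p_g\,-\,4 .
$$
They are algebraically simply connected, and they exist precisely for $p_g\geq3$
\cite{Hori, Lie}. For a prime $p$ we put
$$
G_p\,=\,\{\,g\geq 3 \;|\; \text{there is a unirational Horikawa surface over }
\overline{\F}_p \text{ with } p_g=g\,\}.
$$
Using inseparable canonical maps, Liedtke \cite[Section 5]{Lie} showed that $G_2$
contains every $g\geq3$. In odd characteristic, the best results that we know of are
those of Liedtke and Sch\"utt \cite{LS}. Their main theorem says that $G_p$ is
non-empty for all $p$ outside a set of density $5\cdot 2^{-25}$. They also proved
that $G_p$ is infinite if $p\not\equiv1\bmod 15$, and that every even $g\geq4$ lies
in $G_p$ for all $p$ in an arithmetic progression. This leaves the following
questions:

\begin{enumerate}
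\item Is $G_p$ non-empty for every prime $p$?
\item How many elements does $G_p$ have up to a given bound?
\item Does every $g\geq3$, even or odd, lie in $G_p$ for infinitely many $p$?
\item How small is the least element of $G_p$?
\end{enumerate}

We answer the first question by removing the exceptional set altogether. In fact, we
find \emph{Zariski surfaces}, which admit a purely inseparable parametrisation of
degree $p$.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:all}}\\
\emph{In every characteristic $p>0$ there exist Horikawa surfaces which are Zariski
surfaces, and hence unirational. If $p\leq5$, they exist for every $p_g\geq3$.}
\end{trivlist}

Our main result concerns the second question. For every odd prime, it gives a
positive proportion of all genera up to a factor $\log\log T$.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:count}}\\
\emph{Let $p$ be an odd prime and let $2^v$ be the exact power of $2$ dividing
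$p^2-1$. For every integer $m\geq1$ we have $2^im\in G_p$ for all large $i$.
Moreover, for all large $T$,
$$
\#\{\,g\in G_p \;|\; g\leq T\,\}\;\geq\;\frac{1}{100\cdot 2^v}\cdot\frac{T}{\log\log T}.
$$}
\end{trivlist}

For comparison, the results of \cite{LS} for $g>6$ require $p\not\equiv1\bmod15$,
and they require that $g+1$ or $g+2$ divides some $p^\nu+1$. The latter holds for
only $O_p(T/(\log T)^{2/3})$ values $g\leq T$, see \cite{Mo} and
\cite[Section 4]{PU}. We gain by parametrising surfaces under a different and more
frequent congruence. The same construction gives single Horikawa surfaces over $\Q$
whose reductions are unirational for a density of primes arbitrarily close to $1$
(Corollary \ref{cor:single}). Density $1$ is impossible
(Proposition \ref{prop:finite}).

The third question has a positive answer as well:

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:genus}}\\
\emph{Let $g\geq3$. Put $d=6g+1$ if $g\equiv0,3\bmod4$, and $d=6g+5$ otherwise. Then
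$g\in G_p$ whenever some power of $p$ is congruent to $-1$ modulo $d$. In particular,
this holds for a set of primes of positive density.}
\end{trivlist}

As to the fourth question, let $n_p$ be the least positive quadratic non-residue
modulo $p$.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:least}}\\
\emph{For every odd prime $p$ we have $\min G_p\leq\max\{48,\,(n_p+1)/6\}$. Hence
$\min G_p=O_\varepsilon(p^{1/(4\sqrt e)+\varepsilon})$ for every $\varepsilon>0$, and
$\min G_p=O(\log^2p)$ under the generalised Riemann hypothesis.}
\end{trivlist}

The strongest conceivable statement would be that $G_p$ contains every $g\geq3$ for
every $p$. For $p\geq7$ we can neither prove nor disprove this. We also do not know
whether a single $g$ lies in all the sets $G_p$.

Section \ref{s:cover} gives the criterion by which we recognise Horikawa surfaces.
Section \ref{s:zariski} treats the first question, Section \ref{s:four} the second,
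and Section \ref{s:prescribed} the remaining two. In Section \ref{s:reduction} we
explain why no finite list of surfaces over number fields can cover all
characteristics.

\section{Double covers of Hirzebruch surfaces}
\label{s:cover}

Unless stated otherwise, $k$ is an algebraically closed field of odd characteristic
$p$. This section is equally valid in characteristic zero. It puts the construction
of Enriques and Horikawa into coordinates, cf.\ \cite{Hori, Lie}.

For $n\geq0$, the Hirzebruch surface $\F_n$ is covered by four affine planes with
coordinates
$$
(t,x),\quad (t,z),\quad (s,\xi),\quad (s,\zeta),\qquad\text{where}\quad
s=\frac1t,\quad z=\frac1x,\quad \xi=\frac{x}{t^n},\quad \zeta=\frac1\xi .
$$
Let $\Gamma$ be the fibre $s=0$ and let $\Delta$ be the section given by $z=0$ and
$\zeta=0$. Then $\Delta^2=-n$ and $K_{\F_n}=-2\Delta-(n+2)\Gamma$.

Let $N$ be an even integer and $L=3\Delta+\frac N2\Gamma$. The global sections of
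$\OO(2L)$ form the space
$$
V(n,N)\,=\,\langle\, t^ix^j \;|\; i\geq0,\ \ 0\leq j\leq 6,\ \ i+nj\leq N\,\rangle .
$$
A non-zero $f\in V(n,N)$ defines a curve $B\in|2L|$. Its equations in the four charts
are
\begin{equation}\label{eq:charts}
f,\qquad z^6f,\qquad s^Nf,\qquad s^N\zeta^6f .
\end{equation}

\begin{Definition}
We call $B$ \emph{admissible} if it is reduced and each of its singular points is
either a double point or a triple point whose tangent cone is not a triple line.
\end{Definition}

In characteristic different from $2$, a double cover branched along an admissible
curve has at worst rational double points of types $A$ and $D$, see
\cite[\S24]{Lip} and, for the complex case, \cite[Sections II.8, III.7]{BHPV}.

\begin{Lemma}\label{lem:horikawa}
Let $g=N-3n-2$ and assume $g\geq\max\{3,\,n+2\}$. If $f\in V(n,N)$ defines an
admissible curve, then the minimal resolution $X$ of the double cover $w^2=f(t,x)$ of
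$\F_n$ is a Horikawa surface with $p_g=g$.
\end{Lemma}

\emph{Proof:}
Let $\pi:Y\to\F_n$ be the double cover, and put $D=K_{\F_n}+L=\Delta+m\Gamma$ with
$m=\frac N2-n-2$. Then $\omega_Y=\pi^*\OO(D)$ and
$\pi_*\omega_Y=\OO(D)\oplus\omega_{\F_n}$. The inequality $g\geq n+2$ is equivalent
to $m\geq n$. Hence $D$ is nef, and
$$
h^0(D)=(m+1)+(m-n+1)=g,\qquad D^2=2m-n=g-2 .
$$
Since $Y$ has only rational double points, $K_X$ is the pull-back of $D$. So $K_X$
is nef, $p_g(X)=g$ and $K_X^2=2g-4>0$.
\qed

\section{Zariski surfaces on the Noether line}
\label{s:zariski}

Suppose that the function field $k(X)$ of a surface is a purely inseparable extension
of degree $p$ of a rational function field $k(u_1,u_2)$. Then $k(X)$ is a subfield of
index $p$ in $k(u_1^{1/p},u_2^{1/p})$, so $X$ is a Zariski surface.

Our first examples are Frobenius base changes of a genus $2$ fibration on a rational
surface. For elliptic fibrations this is a classical source of unirational surfaces,
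cf.\ Katsura \cite{Ka}. The point here is that the fibration can be chosen so that
the base change lies on the Noether line.

\begin{Proposition}\label{prop:frob}
Let $p\geq5$ and let $h\in k[x]$ be a polynomial of degree $5$ without multiple
roots. Then
$$
w^2\,=\,h(x)\,(x-t^p)
$$
defines a Horikawa surface $X$ with $p_g=p-1$ which is a Zariski surface.
\end{Proposition}

\emph{Proof:}
Take $n=0$ and $N=p+1$. The branch curve consists of the five disjoint lines
$h(x)=0$, the graph $x=t^p$ and the fibre $\Gamma$. All these components are smooth.
The graph meets $\Gamma$ only at $x=\infty$, which lies on none of the five lines.
Hence the branch curve has only double points, and Lemma \ref{lem:horikawa} applies.

We have $k(X)=k(x,w)(t)$ with $t^p=x-w^2/h(x)$. This extension of $k(x,w)$ is
non-trivial because $X$ is not rational.
\qed

In characteristics $3$ and $5$ we can apply Frobenius along the fibres instead. The
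fibres then become cuspidal rational curves of arithmetic genus $2$. In
characteristic $5$ such fibrations were studied by Miyanishi \cite{Mi}; compare also
the double planes in \cite{PS} and \cite[Section 3]{LS}.

\begin{Proposition}\label{prop:small}
Let $p\in\{3,5\}$ and $g\geq3$. Then there is a Horikawa surface over $k$ with
$p_g=g$ which is a Zariski surface.
\end{Proposition}

\emph{Proof:}
Choose $n\in\{0,1\}$ with $n\equiv g\bmod2$, and put $N=g+3n+2$. Then $N$ is even,
$g\geq n+2$ and $N-6n\geq2$. Let $W=V(n,N)\cap k[t,x^p]$. We claim that a general
$f\in W$ defines an admissible curve $B$.

If $p=3$, consider all four charts. If $p=5$, consider the charts $(t,x)$ and
$(s,\xi)$, which cover $\F_n\setminus\Delta$. Let $P$ be a point of one of these
charts. Translate the base and fibre coordinates to coordinates $(\tau,\eta)$ centred
at $P$. The local equation (\ref{eq:charts}) of $B$ is a polynomial in $\tau$ and
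$\eta^p$, so it has the form
$$
c_0+c_1\tau+c_2\tau^2+c_3\eta^p \mod (\tau^3,\ \tau\eta^p,\ \eta^{2p}).
$$
As $N-6n\geq2$, each of $1,\tau,\tau^2,\eta^p$ is the local equation of an element of
$W$. Hence $c_0,\dots,c_3$ are independent linear forms on $W$, and the condition
$c_0=c_1=c_2c_3=0$ has codimension $3$. Since $P$ varies in a surface, a general $f$
satisfies this condition at no point. At a singular point of $B$ the local equation
is therefore $c_2\tau^2+c_3\eta^p$ plus terms of higher weight, with $c_2c_3\neq0$.
This is an isolated double point.

For $p=5$ it remains to look along $\Delta$. Here $f=\alpha(t)x^5+\beta(t)$, and $B$
has the equation $z(\alpha+\beta z^5)$, with a similar one in the chart $(s,\zeta)$.
A general $\alpha$ has only simple zeros as a section of $\OO_{\PP^1}(N-5n)$. So $B$
has only nodes on $\Delta$. This proves the claim, and Lemma \ref{lem:horikawa}
yields a Horikawa surface $X$ with $p_g=g$.

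Finally, the subfield $k(t,x^p,w)$ of $k(X)$ is rational. For $p=5$ it equals
$k(t,w)$. For $p=3$ and general $f$ it is the function field of a smooth conic over
$k(t)$, and Tsen's theorem applies. We obtain $k(X)$ by adjoining $x$, and this
extension is non-trivial because $X$ is not rational.
\qed

\begin{Theorem}\label{thm:all}
In every characteristic $p>0$ there exist Horikawa surfaces which are Zariski
surfaces, and hence unirational. If $p\leq5$, they exist for every $p_g\geq3$.
\end{Theorem}

\emph{Proof:}
For odd $p$, combine Propositions \ref{prop:frob} and \ref{prop:small}. The case
$p=2$ is due to Liedtke \cite[Section 5]{Lie}: for every $p_g\geq3$ there is a
Horikawa surface whose canonical map is inseparable of degree $2$ onto a rational
surface.
\qed

\section{Unirational Horikawa surfaces with $p_g$ divisible by $4$}
\label{s:four}

To reach many genera in a fixed characteristic, we use the surfaces
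$$
X_g\,:\;\; w^2\,=\,t\,x\,(x^4-1)\,(x-t^g),
$$
where $g$ is a positive multiple of $4$ throughout this section.

\begin{Lemma}\label{lem:Xg}
In every characteristic different from $2$, this equation defines a Horikawa surface
with $p_g=g$. If $X_g$ is unirational in characteristic $p$, then so is $X_{pg}$.
\end{Lemma}

\emph{Proof:}
Take $n=0$ and $N=g+2$. The branch curve consists of the two fibres $t=0,\infty$, the
five lines $x^5=x$ and the graph $x=t^g$. These components are smooth. The only point
lying on three of them is $(t,x)=(0,0)$, where the tangent cone is $tx^2=0$. Hence
Lemma \ref{lem:horikawa} applies.

For the second claim, note that $(t,x,w)\mapsto(t,\,x^p,\,w^p/t^{(p-1)/2})$ is a
dominant rational map from $X_g$ to $X_{pg}$.
\qed

The next lemma is Shioda's \cite[Lemma 1.2]{Sh77} written in Artin--Schreier
coordinates. We include the short proof.

\begin{Lemma}[Shioda]\label{lem:shioda}
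Let $q_1,q_2>1$ be powers of $p$. Then the surface
$$
S(q_1,q_2)\,:\;\; y^2\,=\,(u_1^{q_1}-u_1)\,(u_2^{q_2}-u_2)
$$
is unirational over $k$.
\end{Lemma}

\emph{Proof:}
The substitution $u_1=u+u^{q_1}+\dots+u^{q_1^{r-1}}$ turns $u_1^{q_1}-u_1$ into
$u^{q_1^r}-u$, and likewise for $u_2$. So $S(q_1,q_2)$ is dominated by $S(q,q)$ for a
common power $q$ of $q_1$ and $q_2$.

Adjoin to the function field of $S(q,q)$ an element $\sigma$ with
$\sigma^q=y/(u_2^q-u_2)$. Then $u_1^q-u_1=\sigma^{2q}(u_2^q-u_2)$. For
$\theta=u_1-\sigma^2u_2$ this reads
$$
\theta^q-\theta\,=\,(\sigma^2-\sigma^{2q})\,u_2 .
$$
Since $\sigma$ is not constant, $u_2$ lies in $k(\sigma,\theta)$, and then so do $u_1$
and $y$. Thus the enlarged field is the rational function field $k(\sigma,\theta)$.
\qed

\begin{Proposition}\label{prop:Xg}
The surface $X_g$ is unirational in characteristic $p$ if there is some $\nu\geq1$
with
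\begin{equation}\label{eq:cong}
p^\nu\,\equiv\,g+1 \mod 2g .
\end{equation}
\end{Proposition}

\emph{Proof:}
Put $q=p^\nu$. By assumption, $e_1=(q-1)/g$ is an odd integer. As $q\equiv1\bmod4$,
the integer
$$
e_2\,=\,\frac{q^4-1}{4g}\,=\,e_1\cdot\frac{q+1}{2}\cdot\frac{q^2+1}{2}
$$
is odd, too. On $S(q,q^4)$ consider the algebraically independent functions
$$
t\,=\,u_1^{e_1}u_2^{e_2},\qquad x\,=\,u_2^{ge_2}.
$$
They satisfy $x^4=u_2^{q^4-1}$ and $t^g=x\,u_1^{q-1}$. Hence
\begin{align*}
t\,x\,(x^4-1)(x-t^g)
&\,=\,-\,x^2\,u_1^{e_1}u_2^{e_2}\,(u_1^{q-1}-1)(u_2^{q^4-1}-1)\\
&\,=\,-\,x^2\,u_1^{e_1-1}u_2^{e_2-1}\,y^2 .
\end{align*}
This is a square because $e_1$ and $e_2$ are odd. So $S(q,q^4)$ dominates $X_g$, and
we conclude by Lemma \ref{lem:shioda}.
\qed

\begin{Remark}
The congruence (\ref{eq:cong}) is known from the arithmetic of curves. It appears in
Tafazolian's criterion for the maximality of $y^2=u^{g+1}+u$ \cite{Ta}, and in the
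work of Concei\c{c}\~ao, Hall and Ulmer on the rank of the Legendre curve \cite{CHU}.
These results suggested the shape of $X_g$. Pomerance and Ulmer
\cite[Theorem 4.1]{PU} showed that, for fixed $p$, the number of even $g\leq T$
satisfying (\ref{eq:cong}) has order of magnitude $T/\log\log T$. The count in the
next proof follows their argument. By their upper bound, the congruence cannot give a
larger order of magnitude.
\end{Remark}

\begin{Theorem}\label{thm:count}
Let $p$ be an odd prime and let $2^v$ be the exact power of $2$ dividing $p^2-1$. For
every integer $m\geq1$ we have $2^im\in G_p$ for all large $i$. Moreover, for all
large $T$,
$$
\#\{\,g\in G_p \;|\; g\leq T\,\}\;\geq\;\frac{1}{100\cdot 2^v}\cdot\frac{T}{\log\log T}.
$$
\end{Theorem}

\emph{Proof:}
Let $j\geq1$, and let $m$ be a positive odd integer with no prime factor congruent to
$1$ modulo $2^{j+1}$. We first show that
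\begin{equation}\label{eq:member}
X_g \text{ is unirational in characteristic } p \text{ for } g=2^{v+j-1}m .
\end{equation}
Note that $4\mid g$, since $v\geq3$. By Lemma \ref{lem:Xg} we may assume $p\nmid m$.
The exponent of $(\Z/m\Z)^\times$ divides $\nu=2^jr$ for some odd $r$, so $m$ divides
$p^\nu-1$. In the factorisation
$$
p^\nu-1\,=\,(p^2-1)\cdot\frac{p^{2r}-1}{p^2-1}\cdot\prod_{i=1}^{j-1}\bigl(p^{2^ir}+1\bigr),
$$
the middle factor is odd and each factor of the last product is $2$ modulo $4$. Hence
$(p^\nu-1)/g$ is an odd integer. This is (\ref{eq:cong}), so Proposition
\ref{prop:Xg} gives (\ref{eq:member}). A given odd $m$ satisfies our hypothesis for
all large $j$, which proves the first assertion.

For the second we use the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}: for $R>Q$
there are at most $2R/(\varphi(Q)\log(R/Q))$ primes $\ell\leq R$ with
$\ell\equiv1\bmod Q$. For $i\geq1$, the reciprocals of such primes in the interval
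$(2^{i-1}Q,\,2^iQ]$ thus have sum at most $4/(i\,\varphi(Q)\log2)$. We sum over
$i\leq\log_2T$ and use $4/\log2<6$. For large $T$ and all $Q\geq2$ this gives
$$
\sum_{\substack{\ell\leq T\\ \ell\equiv1\bmod Q}}\frac1\ell
\;\leq\;\frac{6\log\log T}{\varphi(Q)} .
$$
Choose $j$ with $24\log\log T\leq2^j<48\log\log T$, and put $Q=2^{j+1}$. Then the sum
is at most $1/4$. Let $M=T/2^{v+j-1}$. At most $M/4$ positive integers $m\leq M$ have
a prime factor congruent to $1$ modulo $Q$. So the number of odd $m\leq M$ to which
(\ref{eq:member}) applies is at least
$$
\frac M4-1\;>\;\frac{T}{96\cdot2^v\log\log T}-1 .
$$
They give distinct elements $g\leq T$ of $G_p$, and the bound follows for large $T$.
\qed

If $g$ is a power of $2$, then (\ref{eq:cong}) excludes only three residue classes.

\begin{Corollary}\label{cor:single}
Let $g\geq4$ be a power of $2$. Then $X_g$ is unirational in every odd characteristic
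$p\not\equiv 1,\,-1,\,g-1\bmod 2g$. These primes have density $1-3/g$.
\end{Corollary}

\emph{Proof:}
The group $(\Z/2g\Z)^\times$ has order $g$, and its elements of order $2$ are $-1$,
$g-1$ and $g+1$. So either $p\equiv g+1$, or the order of $p$ is divisible by $4$. In
the second case, the power of $p$ which has order $2$ is a square. It is thus $1$
modulo $4$, and must be $g+1$. In both cases (\ref{eq:cong}) holds. The density
follows from Dirichlet's theorem.
\qed

\begin{Remark}
The first characteristic left open in \cite{LS} is $p=67665781$. As
$p\equiv5\bmod8$, the surface $X_4$ is unirational in this characteristic.
\end{Remark}

\section{Prescribed invariants}
\label{s:prescribed}

We now fix the genus and let the characteristic vary. As in \cite[Section 4]{LS}, we
use Shioda's observation \cite{Sh86} that surfaces defined by four monomials are
covered by Fermat surfaces. The Fermat surface of degree $m$ is unirational in
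characteristic $p$ if $m$ divides some $p^\nu+1$ \cite{Sh74, SK}. We shall construct
one series of Horikawa surfaces that contains every geometric genus and, up to a
factor $2$, every large odd Fermat degree.

Let $d$ be an odd integer with $d=19$ or $d\geq23$. Write $d=12n+r$ with $r$ in the
first row of the following table, and define $a,b,c,\mu$ by the corresponding column.
$$
\begin{array}{c|rrrrrr}
\toprule
r    & -7 & -3 & -1 & \phantom{-}1 & \phantom{-}3 & \phantom{-}7\\
\midrule
a    &  0 &  0 &  0 & 1 & 0 & 1\\
b    &  1 &  0 &  1 & 0 & 0 & 0\\
c-4n & -1 & -1 &  1 & 0 & 1 & 2\\
\mu  &  0 &  0 &  1 & 1 & 1 & 2\\
\bottomrule
\end{array}
$$
In every column we have
\begin{equation}\label{eq:table}
a-4b+3c=d,\qquad \{a,\;c-4n\}=\{\mu-1,\;\mu\},\qquad 6\mu\leq r+7 .
\end{equation}
Choose $\delta\in\{0,1\}$ such that $n+\mu+\delta$ is even, and put
$$
N=5n+\mu+\delta,\qquad g(d)=N-3n-2=2n-2+\mu+\delta .
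$$
Our assumption on $d$ gives $n\geq1$ and $n+\mu\geq3$, so $n+\mu+\delta\geq4$.
Together with (\ref{eq:table}) this yields
\begin{equation}\label{eq:gd}
3\,\leq\,n+2\,\leq\,g(d)\,\leq\,\frac{d+1}6 .
\end{equation}

\begin{Proposition}\label{prop:delsarte}
If $d$ divides $p^\nu+1$ for some $\nu\geq1$, then $g(d)\in G_p$.
\end{Proposition}

\emph{Proof:}
By Theorem \ref{thm:all} we may assume $p\geq7$. Note that $p\nmid2d$. We consider
the double cover $w^2=f$ with
$$
f\,=\,t^ax^5+t^bx^2+t^cx\;\in\;V(n,N).
$$
Put $\alpha=\mu-a$, $\beta=\mu-c+4n$ and $\gamma=3n+\mu-b$. Then
$\{\alpha,\beta\}=\{0,1\}$, $\gamma\geq2$ and $c\geq3$. The equations
(\ref{eq:charts}) of the branch curve $B$ are
$$
\begin{array}{ll}
x\,(t^ax^4+t^bx+t^c), & z\,(t^a+t^bz^3+t^cz^4),\\[1mm]
s^\delta\,\xi\,(s^\alpha\xi^4+s^\gamma\xi+s^\beta),\qquad &
s^\delta\,\zeta\,(s^\alpha+s^\gamma\zeta^3+s^\beta\zeta^4).
\end{array}
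$$

We first check that $B$ is smooth outside the origins of the four charts. On the
torus $tx\neq0$, the equations $f=t\,\partial_tf=x\,\partial_xf=0$ form a linear
system in the three monomials of $f$. Its determinant is
$$
\det\begin{pmatrix}1&1&1\\ a&b&c\\ 5&2&1\end{pmatrix}\,=\,a-4b+3c\,=\,d\,\neq\,0
\quad\text{in } k,
$$
so there is no singular point on the torus. Now consider the four boundary curves
with the origins removed. On $x=0$, $z=0$ and $s=0$ the factors in brackets do not
vanish. On $t=0$ the first bracket restricts to $x^4+x$, $x$ or $x^4$, and none of
these has a multiple non-zero root. So $B$ has no singular point there either. In
particular, $B$ is reduced.

At the four origins, the terms of lowest degree are
$$
t^bx^2,\qquad t^az,\qquad s^{\delta+\beta}\xi,\qquad s^{\delta+\alpha}\zeta .
$$
Each has degree at most $3$ and none is a cube. Hence $B$ is admissible. By
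(\ref{eq:gd}) and Lemma \ref{lem:horikawa}, we obtain a Horikawa surface $X$ with
$p_g=g(d)$.

For unirationality, consider the endomorphism
$$
\phi:\;(t,x,w)\,\mapsto\,(t^ax^5w^{-2},\;t^bx^2w^{-2},\;t^cxw^{-2})
$$
of $\Gm^3$. The surface $w^2=f$ in $\Gm^3$ is the preimage of the plane
$y_1+y_2+y_3=1$. The matrix of exponents of $\phi$ has determinant $\pm2d$. So there
is an isogeny $\psi$ of $\Gm^3$ such that $\phi\circ\psi$ is the $2d$-th power map.
It induces a dominant rational map from the Fermat surface
$y_1^{2d}+y_2^{2d}+y_3^{2d}=1$ to $X$. Since $d$ and $p$ are odd, $2d$ divides
$p^\nu+1$. Thus the Fermat surface is unirational, and so is $X$.
\qed

\begin{Theorem}\label{thm:genus}
Let $g\geq3$. Put $d=6g+1$ if $g\equiv0,3\bmod4$, and $d=6g+5$ otherwise. Then
$g\in G_p$ whenever some power of $p$ is congruent to $-1$ modulo $d$. In particular,
this holds for a set of primes of positive density.
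\end{Theorem}

\emph{Proof:}
We have $d=19$ or $d\geq25$. The parameters attached to $d$ are as follows:
$$
\begin{array}{c|cccc}
\toprule
g\bmod4 & n & r & \mu & \delta\\
\midrule
0 & g/2     &  1 & 1 & 1\\
1 & (g+1)/2 & -1 & 1 & 0\\
2 & (g+2)/2 & -7 & 0 & 0\\
3 & (g-1)/2 &  7 & 2 & 1\\
\bottomrule
\end{array}
$$
In each row $g(d)=g$, so Proposition \ref{prop:delsarte} applies. The primes in
question form a union of residue classes modulo $d$ which includes the class of $-1$.
They have positive density by Dirichlet's theorem.
\qed

Since $d$ may be any prime $\geq19$, we can also adapt the surface to a given
characteristic.

\begin{Theorem}\label{thm:least}
For every odd prime $p$ we have $\min G_p\leq\max\{48,\,(n_p+1)/6\}$. Hence
$\min G_p=O_\varepsilon(p^{1/(4\sqrt e)+\varepsilon})$ for every $\varepsilon>0$, and
$\min G_p=O(\log^2p)$ under the generalised Riemann hypothesis.
\end{Theorem}

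\emph{Proof:}
If $p\equiv\pm3\bmod8$, then $8\in G_p$ by Corollary \ref{cor:single}. If
$p\equiv-1\bmod8$, then $3\in G_p$, because the double plane branched along the
Fermat octic is dominated by the Fermat surface of degree $8$ \cite[Section 4]{LS}.

Let $p\equiv1\bmod8$. Then $2$ is a square modulo $p$, so $\ell=n_p$ is an odd prime.
Quadratic reciprocity gives $p^{(\ell-1)/2}\equiv-1\bmod\ell$, and therefore
$$
p^{\,\ell^{i-1}(\ell-1)/2}\,\equiv\,-1\mod\ell^i\qquad\text{for all } i\geq1 .
$$
We apply Proposition \ref{prop:delsarte} with $d=\ell$ if $\ell\geq19$, with
$d=\ell^2$ if $5\leq\ell\leq17$, and with $d=27$ if $\ell=3$. By (\ref{eq:gd}) we get
$g(d)\leq(\ell+1)/6$ in the first case and $g(d)\leq48$ in the other two.

Finally, $n_p=O_\varepsilon(p^{1/(4\sqrt e)+\varepsilon})$ by Burgess \cite{Bu}, and
the generalised Riemann hypothesis implies $n_p=O(\log^2p)$ by Ankeny \cite{An}.
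\qed

\section{A remark on surfaces over number fields}
\label{s:reduction}

The density in the main theorem of \cite{LS} comes from reducing finitely many
surfaces over $\Q$. Any such list must miss a positive density of primes. In
particular, no single surface can improve Corollary \ref{cor:single} to density $1$.
This follows from a standard use of Chebotarev's theorem, of the kind familiar from
the study of ordinary reduction, cf.\ \cite{BZ}.

\begin{Proposition}\label{prop:finite}
Let $Z_1,\dots,Z_m$ be smooth, projective, geometrically connected surfaces with
$p_g>0$ over a number field $K$. Then there is a set of primes $p$ of positive density
such that no $Z_i$ has geometrically unirational reduction at a prime of $K$ above
$p$.
\end{Proposition}

\emph{Proof:}
Let $\Lambda_i$ be $H^2_{\text{\'et}}(Z_{i,\overline K},\Z_3(1))$ modulo torsion.
After enlarging $K$, we may assume that $K/\Q$ is Galois and that the absolute Galois
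group of $K$ acts trivially on every $\Lambda_i/3\Lambda_i$. Its image $H_i$ in
$\mathrm{GL}(\Lambda_i)$ is then torsion free. Since $p_g(Z_i)>0$, the Hodge--Tate
decomposition \cite{Fa} shows that $\Lambda_i\otimes\Q_3$ has a non-zero Hodge--Tate
weight. So $H_i$ is non-trivial, and hence infinite.

Let $\mathfrak p\nmid3$ be a prime at which $Z_i$ has good and geometrically
unirational reduction. By \cite{Sh74}, the second cohomology of the reduction is
spanned by divisor classes. Thus Frobenius at $\mathfrak p$ has finite order in $H_i$,
so it is trivial. As $H_i$ has arbitrarily large finite quotients, Chebotarev's
theorem shows that such primes $\mathfrak p$ have density zero.

The rational primes that split completely in $K$ have positive density. We remove
those lying below one of these $\mathfrak p$, the prime $3$, and those lying below a
prime of bad reduction. This discards a set of density zero, and the remaining primes
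are as required.
\qed

Consequently, if some $g$ lies in every $G_p$, then the surfaces realising it cannot
be the reductions of finitely many surfaces over number fields.

\begin{thebibliography}{99}

\bibitem{An} N.~C.~Ankeny, \emph{The least quadratic non residue}, Ann.\ of Math.\
\textbf{55} (1952), 65--72.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex
surfaces}, 2nd edition, Springer (2004).

\bibitem{BZ} F.~Bogomolov, Yu.~Zarhin, \emph{Ordinary reduction of K3 surfaces},
Cent.\ Eur.\ J.\ Math.\ \textbf{7} (2009), 206--213.

\bibitem{Bu} D.~A.~Burgess, \emph{The distribution of quadratic residues and
non-residues}, Mathematika \textbf{4} (1957), 106--112.

\bibitem{Ch} B.~Church, \emph{Obstructions to unirationality for product-quotient
surfaces over $\overline{\F}_p$}, arXiv:2508.14876.

\bibitem{CHU} R.~Concei\c{c}\~ao, C.~Hall, D.~Ulmer, \emph{Explicit points on the
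Legendre curve II}, Math.\ Res.\ Lett.\ \textbf{21} (2014), 261--280.

\bibitem{Fa} G.~Faltings, \emph{$p$-adic Hodge theory}, J.\ Amer.\ Math.\ Soc.\
\textbf{1} (1988), 255--299.

\bibitem{Hori} E.~Horikawa, \emph{Algebraic surfaces of general type with small
$c_1^2$, I}, Ann.\ of Math.\ \textbf{104} (1976), 357--387.

\bibitem{Ka} T.~Katsura, \emph{Unirational elliptic surfaces in characteristic $p$},
T\^ohoku Math.\ J.\ \textbf{33} (1981), 521--553.

\bibitem{Lie} C.~Liedtke, \emph{Algebraic surfaces of general type with small $c_1^2$
in positive characteristic}, Nagoya Math.\ J.\ \textbf{191} (2008), 111--134.

\bibitem{LS} C.~Liedtke, M.~Sch\"utt, \emph{Unirational surfaces on the Noether line},
Pacific J.\ Math.\ \textbf{239} (2009), 343--356.

\bibitem{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic
surfaces and unique factorization}, Publ.\ Math.\ IH\'ES \textbf{36} (1969), 195--279.

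\bibitem{Mi} M.~Miyanishi, \emph{Lectures on curves on rational and unirational
surfaces}, Tata Institute of Fundamental Research (1978).

\bibitem{MV} H.~L.~Montgomery, R.~C.~Vaughan, \emph{The large sieve}, Mathematika
\textbf{20} (1973), 119--134.

\bibitem{Mo} P.~Moree, \emph{On the divisors of $a^k+b^k$}, Acta Arith.\ \textbf{80}
(1997), 197--212.

\bibitem{PS} D.~T.~Pho, I.~Shimada, \emph{Unirationality of certain supersingular K3
surfaces in characteristic $5$}, Manuscripta Math.\ \textbf{121} (2006), 425--435.

\bibitem{PU} C.~Pomerance, D.~Ulmer, \emph{On balanced subgroups of the multiplicative
group}, in: Number theory and related fields, Springer (2013), 253--270,
arXiv:1204.6705.

\bibitem{Sh74} T.~Shioda, \emph{An example of unirational surfaces in characteristic
$p$}, Math.\ Ann.\ \textbf{211} (1974), 233--236.

\bibitem{Sh77} T.~Shioda, \emph{Some results on unirationality of algebraic surfaces},
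Math.\ Ann.\ \textbf{230} (1977), 153--168.

\bibitem{Sh86} T.~Shioda, \emph{An explicit algorithm for computing the Picard number
of certain algebraic surfaces}, Amer.\ J.\ Math.\ \textbf{108} (1986), 415--432.

\bibitem{SK} T.~Shioda, T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math.\ J.\
\textbf{31} (1979), 97--115.

\bibitem{Ta} S.~Tafazolian, \emph{A note on certain maximal hyperelliptic curves},
Finite Fields Appl.\ \textbf{18} (2012), 1013--1016.

\bibitem{Z} O.~Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of
an algebraic surface}, Illinois J.\ Math.\ \textbf{2} (1958), 303--315.

\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular
K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
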